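\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\re}{Re}
\newcommand{\SF}{\mathcal S\mathcal F}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremKor}{Korevaar's theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp rates in Korevaar's theorem]{Sharp rates in Korevaar's theorem and optimal Faraday cages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every quasidisc we find, up to a constant in the exponent, the rate of approximation by simplest fractions with poles on the boundary. The rate is governed by the conformal welding. In particular, it is geometric if and only if the interior harmonic measure is dominated by the exterior one. In $\mathbb R^d$ we prove that $N$ unit charges on any convex or Lyapunov surface can be placed so that the field on a given inner compact set is at most $\exp(-cN^{1/(d-1)})$, and that this order is optimal. For the sphere, this is the rate conjectured by Korevaar and Meyers and obtained from the theorem of Bondarenko, Radchenko and Viazovska. We also determine the order of the minimum in Chui's problem for all quasidiscs and all Lipschitz domains with connected boundary, and we extend to quasidiscs the bounded approximation by polynomials with zeros on the boundary.
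\end{abstract}

\maketitle

\section{Introduction}

A charge in equilibrium on a closed conductor creates no field in the cavity. This paper is about the following question: how weak can the field in the cavity be made if the charge consists of $N$ unit point charges, which we are free to place anywhere on the conductor?

In the plane, the field of unit charges at $a_1,\dots,a_N$ is the complex conjugate of the \emph{simplest fraction}
$$
h(z)=\sum_{1\le k\le N}\frac1{z-a_k}.
$$
On the unit circle we have the roots of unity, which give $\Psi_N(z)=Nz^{N-1}/(z^N-1)$. This fraction is exponentially small on compact subsets of the disc. For other conductors it is not even obvious that the field can be made to tend to zero. G.~R.~Mac Lane \cite{ML} proved this in 1949 for rectifiable Jordan curves, and J.~Korevaar \cite{Kor} settled the general case in 1964.

\begin{theoremKor}
Every function holomorphic in a bounded simply connected domain $G\subset\mathbb C$ is a locally uniform limit of simplest fractions with poles on $\partial G$.
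\end{theoremKor}

The theorem says nothing about the number of poles needed for a given accuracy. On an analytic curve, the images of the roots of unity under the exterior conformal map still give an exponentially small field; see \cite{KG} for a study of such curves. C.~K.~Chui and X.~C.~Shen \cite{CS} found the order of approximation in the Bers spaces for sufficiently smooth curves. We know of no sharp result for a curve with a corner.

In space, an analogue of Korevaar's theorem for smooth surfaces is due to D.~T.~Piele \cite{Pi}. Korevaar and J.~L.~H.~Meyers \cite{KM} related the spherical ``Faraday cage'' to quadrature formulas with equal weights. They conjectured that the sphere in $\mathbb R^d$ carries such formulas of degree $n$ with $O(n^{d-1})$ nodes, which would give a field of size $\exp(-cN^{1/(d-1)})$. The conjecture was proved by A.~Bondarenko, D.~Radchenko and M.~Viazovska \cite{BRV}. The passage from quadrature formulas to fields uses spherical harmonics and is not available for other conductors.

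Two further lines of research concern the size of the field up to the boundary. The first one started from a question of Korevaar on bounded approximation. M.~Thompson \cite{Th} showed that in the disc the fractions approximating a bounded function can be taken to be $O(1/(1-|z|))$. Chui \cite{Ch69} (see also \cite{RS}) proved that a bounded zero-free holomorphic function in the disc is a bounded limit of polynomials with zeros on the circle, and he treated sufficiently smooth curves in \cite{Ch67}.

The second line started from Chui's conjecture \cite{Ch71} that $\Psi_N$ has the least norm in $L^1$ of the disc among the simplest fractions with $N$ poles on the circle. D.~J.~Newman \cite{Ne} proved that these norms are bounded below. E.~Abakumov, A.~Borichev and K.~Fedorovskiy \cite{ABF} proved the analogue of the conjecture in a wide class of weighted Hilbert Bergman spaces. They also found the order of the minimum for all standard weights, and showed that the simplest fractions form either a dense set or a closed one. The conjecture itself was recently proved by E.~Bezrukov \cite{Be}. For the order of the $L^1$ minimum in the ball of $\mathbb R^d$, including unequal charges, see \cite{DTV,DVV}.

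Here we solve the Faraday cage problem, up to a constant in the exponent, for all quasicircles and for all convex or Lyapunov surfaces. In the plane the rate need not be geometric, even for a polygon. The same method gives the order of the minimum in Chui's problem and the bounded approximation theorem for non-smooth conductors.

We write $A\lesssim B$ if $A\le CB$, and $A\asymp B$ if $A\lesssim B\lesssim A$. The constants may depend on the domain and on parameters that have been fixed. They never depend on $N$, on the charges, or on the function to be approximated.

\section{Main results}

We call a bounded domain $G\subset\mathbb R^d$ \emph{admissible} if either $d=2$ and $G$ is a quasidisc, or $d\ge3$ and $G$ is a Lipschitz domain with connected boundary. Recall that a Jordan domain is a quasidisc if any two boundary points $x,y$ are joined by a boundary arc of diameter $O(|x-y|)$. Polygons and the von Koch snowflake are examples. We put
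$$
\Gamma=\partial G,\qquad \Omega=\mathbb R^d\setminus\overline G,\qquad \delta(z)=\dist(z,\Gamma).
$$
Let $\Phi(x)=-\log|x|$ if $d=2$ and $\Phi(x)=|x|^{2-d}$ if $d\ge3$, and let $U^\sigma=\Phi*\sigma$. The equilibrium measure $\mu$ is the probability measure on $\Gamma$ whose potential is constant on $\overline G$. We denote by $\mathcal S_N$ the set of all sums of $N$ unit point masses on $\Gamma$, repetitions being allowed. For $d=2$, $\SF_N$ is the set of the corresponding simplest fractions, and $\SF=\bigcup_N\SF_N$.

Throughout, $K$ is a compact subset of $G$ with non-empty interior. For $v$ harmonic in a neighbourhood of $\overline G$, set
$$
E_N(v,K)=\min_{\sigma\in\mathcal S_N}\max_K|\nabla U^\sigma-\nabla v|.
$$
The Faraday cage problem is the case $v=0$. If $d=2$ and $v=-\re\int f\,dz$, then $E_N(v,K)$ is the distance from $f$ to $\SF_N$ in $C(K)$.

We begin with the plane. Here $\mu$ is the harmonic measure of $\Omega$ at infinity. Suppose that $0\in G$, let $\omega$ be the harmonic measure of $G$ at $0$, and define $T_N$ by
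$$
\frac1{T_N}=\max\Bigl\{\omega(I): I\text{ is an arc of }\Gamma,\ \mu(I)=\frac1N\Bigr\}.
$$
In other words, $1/T_N$ is the modulus of continuity at $1/N$ of the conformal welding of $\Gamma$, viewed as a homeomorphism of $\mathbb R/\mathbb Z$.

\begin{theorem}\label{t1}
Let $G$ be a quasidisc. There are $c,C>0$, depending only on $G$ and $K$, such that for every $f$ holomorphic in a neighbourhood of $\overline G$ and all sufficiently large $N$,
$$
e^{-CT_N}\le\min_{h\in\SF_N}\max_K|f-h|\le e^{-cT_N}.
$$
\end{theorem}

\begin{corollary}\label{c2}
{\rm (A)} The error in Theorem~\ref{t1} decays geometrically if and only if $\omega\le C\mu$ for some constant $C$.

{\rm (B)} Let $G$ be a polygon with largest interior angle $\pi\lambda$. Then $T_N\asymp N$ if $\lambda<1$, and $T_N\asymp N^{(2-\lambda)/\lambda}$ if $\lambda>1$.

{\rm (C)} For large $N$, the highest order of a zero at the origin that a fraction in $\SF_N$ can have is comparable to $T_N$.
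\end{corollary}

Thus the best field is $e^{-cN}$ in a square, but only $\exp(-cN^{1/3})$ in an L-shaped domain.

We say that $G$ satisfies the \emph{exterior paraboloid condition} if there are $\gamma\in(0,1)$ and $A,R_0>0$ such that for every $x\in\Gamma$, in suitable orthonormal coordinates $y=(y',y_d)$ centred at $x$,
\begin{equation}\label{par}
\{y: y_d>A|y'|^{1+\gamma},\ |y|<R_0\}\subset\Omega.
\end{equation}
This holds for all convex domains and for all domains bounded by a Lyapunov (that is, $C^{1,\gamma}$) surface.

\begin{theorem}\label{t3}
Let $d\ge3$ and let $G$ be admissible. There are $c,C,\kappa>0$, depending only on $G$ and $K$, such that for every $v$ harmonic in a neighbourhood of $\overline G$ and all sufficiently large $N$,
$$
\exp\bigl(-CN^{1/(d-1)}\bigr)\le E_N(v,K)\le\exp(-cN^{\kappa}).
$$
If $G$ satisfies the exterior paraboloid condition, then one can take $\kappa=1/(d-1)$.
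\end{theorem}

Next we turn to Chui's problem. For $s\ge1$ and $x\in\Gamma$, put
$$
\rho_s(x)=\inf\{r>0:\mu(B(x,r))\ge1/s\}.
$$
The function $\rho_N$ is the natural spacing of $N$ charges.

\begin{theorem}\label{t4}
Let $G\subset\mathbb R^d$ be admissible, $d\ge2$, $1\le p<\infty$, $\alpha\ge0$, and suppose that $q=d+\alpha-(d-1)p>0$. For every $v$ harmonic in a neighbourhood of $\overline G$ and all sufficiently large $N$,
$$
\inf_{\sigma\in\mathcal S_N}\int_G|\nabla U^\sigma-\nabla v|^p\,\delta^\alpha\,dz\asymp N\int_\Gamma\rho_N^{\,q}\,d\mu.
$$
\end{theorem}

The condition $q>0$ means that the field of a single charge has finite norm. For a Lyapunov boundary the right-hand side is of order $N^{1-q/(d-1)}$; for the disc and $p=2$ this is the order $N^{1-\alpha}$ found in \cite{ABF}. In the plane, the right-hand side is comparable to $\sum_k(\diam I_{N,k})^q$, where $I_{N,1},\dots,I_{N,N}$ is any partition of $\Gamma$ into arcs of equal measure $\mu$.

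\begin{corollary}\label{c5}
Let $G$ be a quasidisc.

{\rm (A)} The numbers $\min_{h\in\SF_N}\|h\|_{L^1(G)}$ are bounded away from zero. They are bounded if and only if $\Gamma$ is rectifiable.

{\rm (B)} Let $p,\alpha,q$ be as in Theorem~\ref{t4}, and let $\mathcal A$ be the closure of the polynomials in $L^p(G,\delta^\alpha dz)$. If $\liminf_N\sum_k(\diam I_{N,k})^q=0$, then $\SF$ is dense in $\mathcal A$. Otherwise $\SF$ is closed and nowhere dense in $\mathcal A$.
\end{corollary}

The bounded approximation theorem also needs no smoothness.

\begin{theorem}\label{t6}
Let $G$ be a quasidisc and let $F$ be a bounded zero-free holomorphic function in $G$. There are polynomials $P_N$ of degree $N$, with all zeros on $\Gamma$, such that $P_N\to F$ locally uniformly in $G$ and $\sup_G|P_N|\le C(G)\sup_G|F|$.
\end{theorem}

Theorem~\ref{t6} and the upper bound in Theorem~\ref{t4} come from the following version of Thompson's theorem. Put $M_N(z)=N\mu(B(z,2\delta(z)))$.

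\begin{theorem}\label{t7}
Let $G$ be admissible and $L>0$. For every $v$ harmonic in a neighbourhood of $\overline G$ and all sufficiently large $N$, there is $\sigma\in\mathcal S_N$ such that
$$
|\nabla U^\sigma(z)-\nabla v(z)|\le \frac{C(G,L)}{\delta(z)^{d-1}(1+M_N(z))^{L}},\qquad z\in G.
$$
\end{theorem}

Our methods leave the following cases open.

\begin{question}
What replaces $T_N$ for a general Jordan domain? Does Theorem~\ref{t6} hold for every such domain?
\end{question}

\begin{question}
What is the order of $\log E_N(0,K)$ for a non-convex polyhedron in $\mathbb R^3$?
\end{question}

Let us describe the plan of the paper and the methods. Section~\ref{s3} contains the two main tools. Lemma~\ref{quant} produces unit charges from an $L^1$ inequality for the oscillation of test functions. The idea of combining such an inequality with a fixed point argument comes from \cite{BRV}. Moving the nodes along a path is an idea of D.~Kane \cite{Ka}, which S.~Gilboa and R.~Peled \cite{GP} applied to doubling weights. Lemma~\ref{obst} shows that the discreteness of the charges is always visible from inside $G$.

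Theorem~\ref{t1} is proved in Section~\ref{s4}, where the required inequality is obtained at the scale given by $\omega$. Theorem~\ref{t3} is proved in Section~\ref{s5}. There we continue harmonic functions into $\mathbb C^d$ and use the wave equation to reduce the inequality to a problem in one complex variable. Section~\ref{s6} deals with the estimates up to the boundary.

\section{Auxiliary lemmas}\label{s3}

We assume that $\diam\Gamma=1$. We write $\mu(x,r)=\mu(B(x,r))$ and $\omega(x,r)=\omega(B(x,r))$, and we denote by $z^*$ a point of $\Gamma$ nearest to $z$. For $x\in\Gamma$ put
$$
G_\theta(x,r)=\{z\in G\cap B(x,r):\delta(z)>\theta r\},
$$
and define $\Omega_\theta(x,r)$ in the same way.

For $y\in\Omega$, let $\mu_y$ be the harmonic measure of $\Omega$ at $y$, restricted to $\Gamma$. Then
\begin{equation}\label{bal}
U^{\mu_y}(z)=\Phi(z-y)+c(y),\qquad z\in\overline G,
\end{equation}
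with $c(y)=0$ if $d\ge3$. Put $W(y)=\mu_y(\Gamma)$ in $\Omega$ and $W=1$ on $\overline G$. Thus $W\equiv1$ if $d=2$, and $W$ is a multiple of $U^\mu$ if $d\ge3$.

Both $G$ and the image of $\Omega\cup\{\infty\}$ under an inversion centred in $G$ are non-tangentially accessible domains. We use the following standard properties; see \cite[Sections 2--5]{JK}. In them $x\in\Gamma$ and $0<r\le R\lesssim1$, and the constants $\theta_0,\beta\in(0,1)$ and $D\ge1$ depend only on $G$.

\smallskip
(P1) For $r\le4$, each of the sets $G_{\theta_0}(x,r)$, $\Omega_{\theta_0}(x,r)$ contains a ball of radius $\theta_0r$. Consequently, the part of $B(x,r)$ where $\delta\le\varepsilon r$ has relative volume tending to $0$ with $\varepsilon$, uniformly in $x$ and $r$. Any $x,y\in\Gamma$ are joined by a path in $\Gamma$ of diameter $\lesssim|x-y|$. Any $z,w\in G$ are joined by a path in $G$ of length $\lesssim|z-w|$ on which $\delta\gtrsim\min(\delta(z),\delta(w))$.

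\smallskip
(P2) We have
$$
(r/R)^{D}\lesssim\mu(x,r)/\mu(x,R)\lesssim(r/R)^{d-2+\beta},
$$
and the left inequality holds for all $R\ge r$. If $d=2$, the same is true of $\omega$.

\smallskip
(P3) If $d=2$, the Green function $g$ of $G$ with pole at $0$ satisfies $g(z)\asymp\omega(z^*,\delta(z))$ outside any fixed neighbourhood of $0$. If $d\ge3$, then $1-W\lesssim r^{2-d}\mu(x,r)$ on $B(x,r)$.

\smallskip
(P4) If $H$ is positive and harmonic in $\Omega$, then
$$
H(y)\lesssim\Bigl(1+\frac{|y-y'|}{\min(\delta(y),\delta(y'))}\Bigr)^DH(y')
$$
for $y,y'$ in a fixed bounded part of $\Omega$. Furthermore, for $y\in\Omega_\theta(x,r)$,
$$
\frac{d\mu_y}{d\mu}(\xi)\le C_\theta\,\frac{r^{2-d}\mu(x,r)}{R^{2-d}\mu(x,R)}\cdot\frac1{\mu(x,R)},\qquad R=r+|\xi-x|.
$$
(The last estimate combines the change of pole formula, the boundary Harnack principle, and the comparison of the Green function with harmonic measure.)

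\smallskip
By a \emph{scale} we mean one of the following functions $r(x)$ on $\Gamma$: a constant in $(0,1]$, a function $\rho_s$, or, if $d=2$, the function defined like $\rho_s$ with $\omega$ in place of $\mu$. Every scale is $1$-Lipschitz, and $\mu(x,\rho_s(x))\asymp1/s$. Apply (P2) at $x$ and at $y$ with $R=r(x)+|x-y|$. After decreasing $\beta$ and increasing $D$, we obtain for all scales
\begin{equation}\label{scale}
\lambda^{-D}\lesssim \frac{r(y)}{r(x)}\lesssim\lambda^{1-\beta},\qquad\text{where }\lambda=1+\frac{|x-y|}{r(x)}.
\end{equation}

We shall also need a partition of $\Gamma$. Choose a maximal set of points $x_i\in\Gamma$ such that the balls $B(x_i,\varrho_i/10)$, $\varrho_i=\rho_N(x_i)$, are disjoint. The balls $B(x_i,\varrho_i/2)$ cover $\Gamma$. Hence $\Gamma$ splits into Borel sets $\Gamma_i$ with
\begin{equation}\label{cells}
\Gamma\cap B(x_i,\varrho_i/10)\subset\Gamma_i\subset B(x_i,\varrho_i/2),\qquad\mu(\Gamma_i)\asymp1/N.
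\end{equation}

First we represent the target by a continuous charge.

\begin{lemma}\label{target}
Let $v$ be harmonic in a neighbourhood of $\overline G$. For large $N$ there is a measure $\nu$ such that $\nabla U^\nu=\nabla v$ in $G$ and
\begin{equation}\label{nu}
\nu(\Gamma)=N,\qquad \tfrac12N\mu\le\nu\le2N\mu.
\end{equation}
\end{lemma}

\begin{proof}
Multiplying $v$ by a cut-off function, we see that $v=U^{\lambda_0}$ on $\overline G$ for a real measure $\lambda_0$ with compact support in $\Omega$. By Harnack's inequality, $\lambda=\int\mu_y\,d\lambda_0(y)$ has bounded density with respect to $\mu$. By \eqref{bal}, we can take $\nu=\lambda+(N-\lambda(\Gamma))\mu$.
\end{proof}

From now on $\nu$ is a measure satisfying \eqref{nu}. For $u\in C(\Gamma)$ put
$$
H_u(x,r)=\sup_{y\in\Omega_{\theta_0}(x,r)}\int|u|\,d\mu_y.
$$
All our test functions $u$ will be harmonic in a neighbourhood of $\overline\Omega$ and $O(|y|^{1-d})$ at infinity. For such functions, $\int u\,d\mu=0$ and $|u(y)|\le\int|u|\,d\mu_y$ in $\Omega$.

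\begin{lemma}\label{ext}
For every scale $r$ we have $\int H_u(x,r(x))\,d\mu(x)\lesssim\int|u|\,d\mu$.
\end{lemma}

\begin{proof}
By (P4) and (P2), it suffices to bound, uniformly in $\xi\in\Gamma$, the integral
$$
\int\Bigl(\frac{r(x)}{r(x)+|x-\xi|}\Bigr)^\beta\frac{d\mu(x)}{\mu(x,r(x)+|x-\xi|)}.
$$
By \eqref{scale} and (P2), the set where $2^j\le1+|x-\xi|/r(\xi)<2^{j+1}$ contributes $O(2^{-j\beta^2})$.
\end{proof}

We use the three balls inequality in the following form, which follows from a normal families argument. If $u$ is harmonic in $B(x,2r)$ and $B'\subset B(x,r)$ is a ball of radius $\theta_0r$, then for every $\varepsilon>0$,
\begin{equation}\label{3b}
\sup_{B(x,r)}|u|\le\varepsilon\sup_{B(x,2r)}|u|+C_\varepsilon\sup_{B'}|u|.
\end{equation}

\begin{lemma}\label{iter}
Let $x\in\Gamma$, $r>0$, and $r_j=2^jr$.

{\rm (1)} Let $u_j$ be harmonic in $B(x,2r_j)$, $j\ge0$, with $u_j=0$ for large $j$. Suppose that $|u_j-u_{j+1}|\le b_j$ on $B(x,2r_j)$, and that $|u_j|\le b_j$ on some ball of radius $\theta_0r_j$ in $B(x,r_j)$. Then $\sup_{B(x,r)}|u_0|\le C_\varepsilon\sum_j\varepsilon^jb_j$ for every $\varepsilon\in(0,1)$.

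{\rm (2)} Let $\tau$ be a real measure on $\Gamma$ such that $|\tau|(B(x,r_j))\le S\mu(x,r_j)$ for all $j\ge0$. Suppose that $|\nabla U^\tau|\le Sr_j^{1-d}\mu(x,r_j)$ on $G_{\theta_0}(x,r_j)$ whenever $r_j\le1$. If $\tau''$ is the part of $\tau$ outside $B(x,4r)$, then $|\nabla U^{\tau''}|\lesssim Sr^{1-d}\mu(x,r)$ on $B(x,r)$.
\end{lemma}

\begin{proof}
By \eqref{3b}, the numbers $X_j=\sup_{B(x,r_j)}|u_j|$ satisfy $X_j\le\varepsilon X_{j+1}+(1+C_\varepsilon)b_j$. This gives (1). To get (2), let $u_j$ be a partial derivative of the potential of the part of $\tau$ outside $B(x,4r_j)$. Then (1) applies with $b_j=C2^{jD}Sr^{1-d}\mu(x,r)$.
\end{proof}

The next lemma is the source of all our upper bounds. Put
$$
\Osc_N(u)=\int\osc_{\Gamma\cap B(x,C_1\rho_N(x))}u\;d\mu(x),
$$
where the constant $C_1=C_1(G)$ is chosen in the proof.

\begin{lemma}\label{quant}
Let $\mathcal U\subset C(\Gamma)$ be a convex, symmetric, precompact set of real functions, and let $\varepsilon\ge0$. Suppose that every $u\in\mathcal U$ satisfies $\int u\,d\mu=0$ and
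\begin{equation}\label{osc}
\Osc_N(u)\le\frac1{100}\int|u|\,d\mu+\frac\varepsilon N.
\end{equation}
Then there is $\sigma\in\mathcal S_N$ such that $|\int u\,d(\sigma-\nu)|\le6\varepsilon$ for all $u\in\mathcal U$, and
\begin{equation}\label{dens}
\sigma(B(x,r))\lesssim N\mu(x,r),\qquad x\in\Gamma,\ r\ge\rho_N(x).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\mathcal U$ is compact.

(A) We construct a path $\xi\colon[0,N]\to\Gamma$. Join the indices $i$ and $k$ in \eqref{cells} if $B(x_i,\varrho_i/2)$ meets $B(x_k,\varrho_k/2)$; in this case $\varrho_i\asymp\varrho_k$. The resulting graph is connected and has bounded degree. Going around a spanning tree, we get a closed walk which leaves each vertex $i$ exactly $n_i$ times, where $1\le n_i\lesssim1$. To a step from $i$ to $k$ we allot the time $\nu(\Gamma_i)/n_i\asymp1$. During this time $\xi$ runs from $x_i$ to $x_k$ along a path in $\Gamma$ of diameter $\lesssim\varrho_i$.

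Let $Y_i\subset[0,N]$ be the union of the time intervals of the steps leaving $i$, so that $|Y_i|=\nu(\Gamma_i)$. Let
$$
Z_i=\Gamma_i\cup\{\xi(t):\dist(t,Y_i)\le2\}.
$$
A time interval of length $4$ meets a bounded number of steps. Hence we can choose $C_1$ so that $Z_i\subset B(x,C_1\rho_N(x))$ for all $x\in\Gamma_i$. Then
$$
O(u):=\sum_i\nu(\Gamma_i)\osc_{Z_i}u\le2N\Osc_N(u).
$$

(B) Fix $\Lambda>0$. Given $u\in\mathcal U$, let $m$ be the mean value of $\tilde u=u\circ\xi$ on $[0,N]$. Let $\chi=\tanh(\Lambda(\tilde u-m))$, let $\bar\chi$ be the mean value of $\chi$, and put
$$
w=1-\tfrac14(\chi-\bar\chi).
$$
Then $\frac12\le w\le\frac32$ and $\int_0^Nw=N$. Define $t_k$ by $\int_0^{t_k}w=k$, so that $\frac23\le t_k-t_{k-1}\le2$. Let $\sigma_u$ consist of the unit masses at $\xi(t_1),\dots,\xi(t_N)$. These points depend continuously on $u$.

Since $t\tanh(\Lambda t)\ge|t|-1/\Lambda$, we have
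$$
\int u\,d\sigma_u\le\int_0^N\tilde uw+\frac32O(u)\le\int_0^N\tilde u-\frac14\int_0^N|\tilde u-m|+\frac N\Lambda+\frac32O(u).
$$
Comparing the integrals over $Y_i$ and over $\Gamma_i$, we get $\int_0^N\tilde u\le\int u\,d\nu+O(u)$ and
$$
\int_0^N|\tilde u-m|\ge\int|u-m|\,d\nu-O(u)\ge\frac N4\int|u|\,d\mu-O(u).
$$
In the last step we used that $|m|\le\int|u-m|\,d\mu$. By \eqref{osc},
$$
\int u\,d(\sigma_u-\nu)\le6N\Osc_N(u)-\frac N{16}\int|u|\,d\mu+\frac N\Lambda\le6\varepsilon+\frac N\Lambda.
$$

(C) Ky Fan's inequality \cite{Fan} states that if $\mathcal U$ is compact and convex, and $\phi(u,u')$ is continuous in $u$ and concave in $u'$, then $\min_u\sup_{u'}\phi(u,u')\le\sup_u\phi(u,u)$. Take $\phi(u,u')=\int u'\,d(\sigma_u-\nu)$. We obtain one $u$ such that $\int u'\,d(\sigma_u-\nu)\le6\varepsilon+N/\Lambda$ for all $u'\in\mathcal U$. Let $\Lambda\to\infty$, and let $\sigma$ correspond to a limit point of the vectors $(t_k)$. The first assertion follows by symmetry.

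Each $Y_i$ contains a bounded number of the $t_k$. If $t_k\in Y_i$ and $\xi(t_k)\in B(x,r)$ with $r\ge\rho_N(x)$, then $\varrho_i\asymp\rho_N(\xi(t_k))\le2r$ by \eqref{scale}, and so $\Gamma_i\subset B(x,Cr)$. This gives \eqref{dens}.
\end{proof}

The lower bounds in Theorems~\ref{t1} and \ref{t4} rest on the following lemma.

\begin{lemma}\label{obst}
For every $\kappa\in(0,\beta)$ there are $\theta,\eta\in(0,1)$ with the following property. Let $\sigma\in\mathcal S_N$, $\tau=\sigma-\nu$, and $x\in\Gamma$. Put $r_j=2^j\eta\rho_N(x)$, $\theta_j=2^{-\kappa j}\theta$, and
$$
S=\max_{j\ge0}\frac{(\sigma+\nu)(B(x,r_j))}{\mu(x,r_j)}\ge N.
$$
Then there are $j\ge0$ with $r_j\le2$ and a point $z\in G$ such that
$$
|z-x|\le C_2r_j,\qquad\delta(z)\ge\theta_jr_j,\qquad|\nabla U^\tau(z)|\ge\theta_jSr_j^{1-d}\mu(x,r_j).
$$
Here $C_2$ depends only on $G$.
\end{lemma}

\begin{proof}
Suppose that there are no such $j$ and $z$. We take $\theta$ small; the implied constants below do not depend on $\theta$ and $\eta$. Let $J$ be the first index with $r_J>1$. Put $U=U^\tau$, $B_j=B(x,r_j)$, and $V_j=Sr_j^{2-d}\mu(x,r_j)$. By (P2), $V_l\lesssim2^{-\beta(j-l)}V_j$ for $l\le j\le J$. We show that $U$ is almost constant, first in $G$, then on $\Gamma$, and then in $\Omega$. Below, $0\le j\le J$.

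(A) Choose $z_j\in G_{\theta_0}(x,r_j)$, and let $c_0=U(z_0)$. By (P1), if $C_2$ and $C_3$ are large, then any two points of
$$
G_j=\{z\in G\cap B(x,2r_j):\delta(z)\ge C_3\theta_jr_j\}
$$
are joined by a path of length $\lesssim r_j$ on which $|\nabla U|\le\theta_jV_j/r_j$. The set $G_j$ contains $z_j$ and, if $j<J$, also $z_{j+1}$. Since $\kappa<\beta$,
\begin{equation}\label{in}
|U-c_0|\lesssim\sum_{l\le j}\theta_lV_l\lesssim\theta_jV_j\qquad\text{on }G_j.
\end{equation}

(B) Let $\tau_j$ be the restriction of $\tau$ to $B(x,8r_j)$. Its variation is $O(S\mu(x,r_j))$. By Lemma~\ref{iter}\,(2), $|\nabla(U-U^{\tau_j})|\lesssim V_j/r_j$ on $B(x,2r_j)$. Put $b=\beta/2$. If $|y-z|\lesssim s\lesssim|z-a|$, then
$$
|\Phi(y-a)-\Phi(z-a)|\lesssim s^b|y-a|^{2-d-b}.
$$
Hence, if $y\in B_j$ and there is $z\in G_j$ with $|y-z|\lesssim s\lesssim\delta(z)$, then
\begin{equation}\label{pt}
|U(y)-c_0|\lesssim\Bigl(\theta_j+\frac s{r_j}\Bigr)V_j+s^b\int|y-a|^{2-d-b}\,d|\tau_j|(a).
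\end{equation}
By (P1), this applies with $s=\theta_jr_j$ to every $y\in\Gamma\cap B_j$. By (P2), $\int_{B_j}|y-a|^{2-d-b}\,d\mu(y)\lesssim r_j^{2-d-b}\mu(x,r_j)$ for $a\in\Gamma\cap B(x,8r_j)$. Therefore
\begin{equation}\label{on}
\int_{B_j}|U-c_0|\,d\mu\lesssim\theta_j^{\,b}\,V_j\,\mu(x,r_j).
\end{equation}
Since $\int U\,d\mu=\int U^\mu\,d\tau=0$, the case $j=J$ gives $|c_0|\lesssim\theta^bS$.

(C) Put $u=U-c_0W$. By \eqref{bal}, $u(y)=\int(U-c_0)\,d\mu_y$ for $y\in\Omega$. Let $\varepsilon>0$. By (P4) and \eqref{on}, on $\Omega_\varepsilon(x,r_j)$ we have
$$
|u|\le C_\varepsilon\sum_{j\le l\le J}\frac{V_j}{V_l\,\mu(x,r_l)}\int_{B_l}|U-c_0|\,d\mu\lesssim C_\varepsilon\theta^bV_j.
$$
By \eqref{in}, the same bound holds on $G_\varepsilon(x,r_j)$ if $C_3\theta<\varepsilon$. The rest of $B_j$ has small relative volume when $\varepsilon$ is small. On this remaining part we use \eqref{pt} with $s=r_j$ and $z=z_j$, together with the bound $|c_0|(1-W)\lesssim V_j$ from (P3). They show that the functions $u/V_j$ are uniformly integrable with respect to the normalized volume on $B_j$. Thus, given $\varepsilon_1>0$, we can choose first $\varepsilon$ and then $\theta$ so that
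$$
\int_{B_j}|u|\,dy\le\varepsilon_1r_j^dV_j,\qquad|c_0|\le\varepsilon_1S.
$$

(D) Let $\psi_j$ be a smooth function supported in $B_j$, with $0\le\psi_j\le1$, $\psi_j=1$ on $B(x,r_j/2)$, and $|\Delta\psi_j|\lesssim r_j^{-2}$. The distribution $\Delta u$ is a fixed multiple of $\tau-c_0'\mu$, where $|c_0'|\lesssim|c_0|$. Hence
\begin{equation}\label{test}
\Bigl|\int\psi_j\,d\sigma-\int\psi_j\,d\nu\Bigr|\lesssim\varepsilon_1S\mu(x,r_j).
\end{equation}
It follows that $(\sigma+\nu)(B_j)\lesssim(N+\varepsilon_1S)\mu(x,r_j)$ for $j<J$, and this is trivial for $j\ge J$. So $S\lesssim N$ if $\varepsilon_1$ is small. If $\varepsilon_1$ is small enough, \eqref{test} and \eqref{nu} now give $\int\psi_0\,d\sigma>0$. Since $\sigma$ takes integer values,
$$
1\le\sigma(B_0)\le S\mu(x,r_0)\lesssim\eta^\beta.
$$
This is false for small $\eta$.
\end{proof}

\section{Proofs of Theorem~\ref{t1} and Corollary~\ref{c2}}\label{s4}

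Let $\nu$ be given by Lemma~\ref{target} for $v=-\re\int f\,dz$. If $h\in\SF_N$ corresponds to $\sigma$, and $\tau=\sigma-\nu$, then
\begin{equation}\label{cauchy}
h(z)-f(z)=\int\frac{d\tau(a)}{z-a},\qquad|h-f|=|\nabla U^\tau|\qquad\text{in }G.
\end{equation}
An arc $I$ of a quasicircle contains a set $\Gamma\cap B(y,c\diam I)$ with $y\in I$. Hence $\mu(I)\asymp\mu(x,\diam I)$ and $\omega(I)\asymp\omega(x,\diam I)$ for every $x\in I$. In particular, $\diam I\asymp\rho_N(x)$ if $\mu(I)=1/N$. Together with (P2), this gives
\begin{equation}\label{TN}
\frac1{T_N}\asymp\sup_{x\in\Gamma}\omega(x,\rho_N(x))\lesssim N^{-\beta/D}.
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem~\ref{t1}]
Let $n$ be large, and let $r$ be the scale defined by $\omega$ at the level $1/n$, so that $\omega(x,r(x))\asymp1/n$. Let $Q$ be a linear combination of $z^{-1},\dots,z^{-n}$, and let $u=\re Q$. Put
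$$
m_k(x)=r(x)\sup_{B(x,kr(x))}|Q'|,\qquad k=1,2.
$$

(A) We claim that $\int m_2\,d\mu\lesssim\int m_1\,d\mu$. Let $L=D+(D+1)^2$. Fix $x\in\Gamma$, and put
$$
\lambda(\xi)=1+|\xi-x|/r(x),\qquad Q^*=\max_{\xi\in\Gamma}|Q'(\xi)|\lambda(\xi)^{-L}.
$$
Let $z\in B(x,2r(x))\setminus\Gamma$, and let $\varpi$ be the harmonic measure at $z$ of the domain, $G$ or $\Omega$, which contains $z$. The function $\log|Q'|$ is subharmonic in $\Omega\cup\{\infty\}$, and $\log|Q'|-(n+1)g$ is subharmonic in $G$. If $z\in G$, then $ng(z)\lesssim1$ by (P3). In both cases,
$$
\log|Q'(z)|\le C+\log Q^*+L\int\log\lambda\,d\varpi.
$$
By Beurling's estimate, $\varpi\{\lambda>t\}\lesssim t^{-1/2}$, so the last integral is bounded. Thus $m_2(x)\lesssim r(x)|Q'(\xi)|\lambda(\xi)^{-L}$ for some $\xi\in\Gamma$.

Let $y\in\Gamma\cap B(\xi,r(\xi)/2)$. Then $|Q'(\xi)|\le m_1(y)/r(y)$. By \eqref{scale}, we have $r(x)/r(y)\lesssim\lambda(\xi)^D$ and $1+|x-y|/r(y)\lesssim\lambda(\xi)^{D+1}$. Averaging over such $y$, we get
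$$
m_2(x)\lesssim\int\Bigl(1+\frac{|x-y|}{r(y)}\Bigr)^{-D-1}\frac{m_1(y)}{\mu(y,r(y))}\,d\mu(y).
$$
The claim follows by integrating in $x$ and using (P2).

(B) By the gradient estimate for $u$ and (P4), we have $r(x)|Q'|\lesssim H_u(x,r(x))$ on $\Omega_{\theta_0}(x,r(x))$. So \eqref{3b} gives $m_1(x)\le\varepsilon m_2(x)+C_\varepsilon H_u(x,r(x))$. We integrate, and use (A) with a small $\varepsilon$ and Lemma~\ref{ext}. The result is
\begin{equation}\label{bern}
\int m_1\,d\mu\lesssim\int|u|\,d\mu.
\end{equation}

(C) Take $n=\lfloor c_1T_N\rfloor$ with a small $c_1>0$. By \eqref{TN}, $\omega(x,\rho_N(x))\lesssim c_1\omega(x,r(x))$, and hence $\rho_N\lesssim c_1^{1/D}r$. By \eqref{bern},
$$
\Osc_N(u)\lesssim c_1^{1/D}\int|u|\,d\mu.
$$
So Lemma~\ref{quant} applies, with $\varepsilon=0$, to the unit ball of the finite-dimensional space of all such $u$. It gives $\sigma\in\mathcal S_N$ with $\int a^{-k}\,d\tau(a)=0$ for $1\le k\le n$. By \eqref{cauchy}, $h-f$ has a zero of order at least $n$ at the origin, and $|h-f|\le2N/\delta$. The Schwarz lemma gives $\max_K|h-f|\lesssim Ne^{-cn}$. By \eqref{TN}, the factor $N$ can be absorbed.
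\end{proof}

For the lower bound we need rapidly decreasing polynomials. Results of this kind go back to V.~K.~Dzyadyk; we include a short proof.

\begin{lemma}\label{peak}
Fix $s>0$ and an integer $L\ge1$. If $z\in G$, $|z|\ge s$, and $ng(z)\ge1$, then there is a polynomial $R$ in $1/a$, of degree $\lesssim n$, such that $R(z)=1$ and
$$
|R(a)|\lesssim2^{-ng(z)}\Bigl(\frac{\delta(z)}{|a-z|}\Bigr)^L,\qquad a\in\Gamma.
$$
\end{lemma}

\begin{proof}
Let $X$ be the image of $\overline\Omega\cup\{\infty\}$ under $a\mapsto1/a$. Let $\varphi$ map $\{|w|>1\}$ conformally onto the complement of $X$, with $\varphi(\infty)=\infty$, and let $F_k$ be the Faber polynomials of $X$. Write $y_0=1/z=\varphi(w_0)$ and $|w_0|=1+t$; then $t\asymp g(z)\lesssim1$. The function
$$
\frac{w\varphi'(w)}{\varphi(w)-\varphi(\zeta)}-\frac w{w-\zeta}=\sum_{k\ge0}\bigl(F_k(\varphi(\zeta))-\zeta^k\bigr)w^{-k}
$$
is holomorphic for $|w|,|\zeta|>1$. By Koebe's theorem, $\dist(\varphi(w),X)\asymp(|w|-1)|\varphi'(w)|$. So, by the maximum principle in $\zeta$, this function is $O(1/t)$ for $|w|=1+t$, and the same is true of its Fej\'er means on that circle. Therefore the polynomial $Y=\sum_{k<m}(1-k/m)w_0^{-k}F_k$ satisfies
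$$
Y(\varphi(\zeta))=\sum_{k<m}\Bigl(1-\frac km\Bigr)\Bigl(\frac\zeta{w_0}\Bigr)^k+O\Bigl(\frac1t\Bigr),\qquad|\zeta|>1,
$$
uniformly in $m$. On the unit circle the sum is $O(1/t)$. At $w_0$ it equals $(m+1)/2$ and its derivative equals $(m^2-1)/(6w_0)$, while the derivative of the remainder is $O(1/t^2)$. Taking $m=\lceil C/t\rceil$ with a large $C$, we get
$$
2\max_X|Y|\le|Y(y_0)|\lesssim\frac1t,\qquad|Y'(y_0)|\gtrsim\frac1{t\dist(y_0,X)}.
$$
It remains to put
$$
R(a)=\Bigl(\frac{Y(y)}{Y(y_0)}\Bigr)^{\lceil ng(z)\rceil}\Bigl(\frac{Y(y)-Y(y_0)}{Y'(y_0)(y-y_0)}\Bigr)^L,\qquad y=\frac1a.\qedhere
$$
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{t1}]
Moving the pole of $\omega$ changes $T_N$ by a bounded factor. So we may assume that $K$ contains a disc $\{|z|\le s\}$. Let $h\in\SF_N$ and $E=\max_K|h-f|$. By \eqref{TN}, we can choose $x\in\Gamma$ with $\omega(x,\rho_N(x))\asymp1/T_N$. Lemma~\ref{obst} with $\kappa=\beta/(2D)$ gives $j$ and $z$ such that
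\begin{equation}\label{low}
\delta(z)|h(z)-f(z)|\ge\theta_j^2S\mu(x,r_j)\gtrsim2^{(\beta-2\kappa)j}\ge1.
\end{equation}
If $|z|\le s$, then $E\gtrsim1$ and we are done. Otherwise, by (P3) and (P2),
$$
g(z)\gtrsim\theta_j^D\omega(x,r_j)\gtrsim2^{\beta j/2}/T_N.
$$
Let $n=\lceil\Lambda T_N\rceil$ with a large constant $\Lambda$. Take $R$ from Lemma~\ref{peak} with $L>D$. The function $Q(a)=(1-R(a))/(z-a)$ is a polynomial in $1/a$ of degree $\lesssim n$ without constant term, and $|Q|\lesssim1/\delta(z)$ on $\Gamma$. By the Bernstein--Walsh inequality, $|Q|\le C^n/\delta(z)$ on the circle $|w|=s$. Hence, by \eqref{cauchy},
$$
\Bigl|\int Q\,d\tau\Bigr|=\Bigl|\frac1{2\pi}\int_{|w|=s}Q(w)(h-f)(w)\,dw\Bigr|\le\frac{C^nE}{\delta(z)}.
$$
By the definition of $S$,
$$
\int\Bigl(\frac{\delta(z)}{|a-z|}\Bigr)^Ld|\tau|(a)\lesssim\sum_{l\ge j}2^{-L(l-j)}S\mu(x,r_l)\lesssim S\mu(x,r_j).
$$
Since $1/(z-a)=Q(a)+R(a)/(z-a)$, we conclude that
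$$
\delta(z)|h(z)-f(z)|\le C^nE+C\exp\bigl(-c\Lambda2^{\beta j/2}\bigr)S\mu(x,r_j).
$$
If $\Lambda$ is large enough, the last term is at most $\frac12\theta_j^2S\mu(x,r_j)$, whatever $j$ is. Now \eqref{low} gives $E\gtrsim C^{-n}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c2}]
(A) The inequality $T_N\gtrsim N$ says that $\omega(I)\lesssim\mu(I)$ for all arcs with $\mu(I)=1/N$. It holds for all large $N$ if and only if $\omega\lesssim\mu$.

(B) At distance $r$ from a vertex with interior angle $\pi\lambda$, the densities of $\omega$ and $\mu$ are comparable to $r^{1/\lambda-1}$ and $r^{1/(2-\lambda)-1}$, respectively. So near this vertex the derivative of the welding is comparable to that of $t\mapsto t^{(2-\lambda)/\lambda}$.

(C) The proof of the upper bound, with $f=0$, gives a zero of order $\gtrsim T_N$. Conversely, if $h\in\SF_N$ has a zero of order $m$ at $0$, then $|h|\lesssim N2^{-m}$ on a fixed disc. Hence $m\lesssim T_N+\log N\lesssim T_N$.
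\end{proof}

\section{Proof of Theorem~\ref{t3}}\label{s5}

\begin{proof}[Proof of the upper bound]
A Lipschitz domain satisfies \eqref{par} with $\gamma=0$. We treat the two cases together, putting $b=1$ if $\gamma>0$ and $b=1/2$ if $\gamma=0$. Let $\mathcal U$ be the convex hull of the functions $a\mapsto\mathbf e\cdot\nabla\Phi(z-a)$, where $z\in K$ and $|\mathbf e|=1$. We claim that for $u\in\mathcal U$, $x\in\Gamma$, and small $r$,
\begin{equation}\label{prop}
\sup_{B(x,r)}|u|\lesssim H:=H_u(x,r)+\exp(-r^{-b}).
\end{equation}

(A) We use the coordinates from \eqref{par}. There is a fixed $R_1\in(0,R_0/4)$ such that $u$ extends holomorphically, with a uniform bound, to the ball of radius $4R_1$ about $x$ in $\mathbb C^d$. Fix $w\in B(x,r)$ and put
$$
\phi(\zeta)=u(w+(0,\zeta)),\qquad\Pi=\{s+it:s\ge A_1(r+|t|^{1+\gamma})\}.
$$
If the constant $A_1$ is large and $r$ is small, then for every $\zeta=s+it\in\Pi$ with $|\zeta|\le R_1$ the flat disc
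$$
\Delta_\zeta=\{w+(y',s):|y'|\le|t|\}
$$
lies in $\Omega$, at distance at least $2r$ from $\Gamma$.

Since $u$ is harmonic, the function $(y',t')\mapsto u(w+(y',s+it'))$ solves the wave equation in $d-1$ space variables. Its value at $(0,t)$ is $\phi(\zeta)$. The Kirchhoff--Poisson formula expresses this value through the Cauchy data on $\Delta_\zeta$, and gives
$$
|\phi(\zeta)|\lesssim\sum_{0\le k\le d}|t|^k\sup_{\Delta_\zeta}|\nabla^ku|.
$$
We estimate the derivatives of $u$ on balls of radius $r$, and then apply the first part of (P4). This yields
\begin{equation}\label{wave}
|\phi(\zeta)|\lesssim(1+|\zeta|/r)^{d+D}H,\qquad\zeta\in\Pi,\ |\zeta|\le R_1.
\end{equation}

(B) Let $\varpi$ be the harmonic measure at $0$ of $\{|\zeta|<R_1\}\setminus\Pi$. The distance from $0$ to $\Pi$ is $A_1r$. By Beurling's estimate, $\varpi\{|\zeta|\ge\lambda r\}\lesssim\lambda^{-1/2}$. Hence $\int\log(1+|\zeta|/r)\,d\varpi\lesssim1$. We also have $\varpi\{|\zeta|=R_1\}\lesssim r^b$. For $\gamma=0$ this is again Beurling's estimate. For $\gamma>0$ it follows from Kellogg's theorem, because $\partial\Pi$ is a translate of a fixed $C^{1,\gamma}$ curve.

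On the circle $|\zeta|=R_1$ we have $|\phi|\lesssim1\le H\exp(r^{-b})$. Together with \eqref{wave}, this gives
$$
\log|u(w)|\le\int\log|\phi|\,d\varpi\le\log H+C,
$$
and \eqref{prop} is proved.

(C) Take $r=\Lambda\max_\Gamma\rho_N$ with a large constant $\Lambda$. By \eqref{prop}, the gradient estimate, and Lemma~\ref{ext},
$$
\Osc_N(u)\lesssim\frac1\Lambda\Bigl(\int|u|\,d\mu+\exp(-r^{-b})\Bigr).
$$
Lemmas~\ref{target} and \ref{quant} now give $E_N(v,K)\lesssim N\exp(-r^{-b})$.

By (P2), we always have $r\lesssim N^{-1/D}$, so one can take $\kappa=1/(2D)$. Let $\gamma>0$. The Hopf boundary point lemma, which is valid for $C^{1,\gamma}$ boundaries, applies to $1-W$ in the paraboloid \eqref{par}. It gives $1-W\gtrsim s$ at the point $(0,s)$ for small $s$, uniformly in $x$. By (P3), $\mu(x,s)\gtrsim s^{d-1}$. Hence $r\lesssim N^{-1/(d-1)}$, and one can take $\kappa=1/(d-1)$.
\end{proof}

\begin{proof}[Proof of the lower bound]
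We may assume that $K\supset B(0,s_0)$. Let $\sigma$ be an extremal configuration, with charges $a_1,\dots,a_N$, and let $R=|a_1|=\min_k|a_k|$. We need only consider those $N$ for which $E=E_N(v,K)\le1$.

Along such $N$, every weak limit of $\sigma/N$ has constant potential in $G$. Its support is all of $\Gamma$, since otherwise the potential would be constant in $\Omega$ too. Hence $R\to\delta(0)$. In particular, for large $N$ the ball $B(0,R)$ lies in a fixed compact set near which $v$ is harmonic.

Let $\mathcal Lu(y)=u(y)+\frac2{d-2}\,y\cdot\nabla u(y)$. Then
$$
\mathcal LU^\sigma(y)=\sum_k\frac{|a_k|^2-|y|^2}{|a_k-y|^d}.
$$
All the terms are positive in $B(0,R)$, and the first one is a multiple of the Poisson kernel of this ball. Write $U^\sigma=c_0+v+u$ with $u(0)=0$. Then $|c_0|\lesssim N$, and $|\mathcal Lu|\lesssim E$ on $B(0,s_0)$.

Let $m$ be the normalized surface measure on the unit sphere. Let $Z$ be the reproducing kernel at $a_1/R$ for the polynomials of degree at most $n$ in $L^2(m)$, and put $P=Z^2/Z(a_1/R)$. Then $P\ge0$, $\int P\,dm=1$, and $P(a_1/R)\asymp n^{d-1}$. Since $\mathcal Lu$ is harmonic in $B(0,R)$, the integral $\int P(\zeta)\,\mathcal Lu(s\zeta)\,dm(\zeta)$ is a polynomial in $s$ of degree at most $2n$. It is $O(E)$ on $[0,s_0]$, and hence $O(C^nE)$ on $[0,R]$. Therefore, for large $N$,
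$$
n^{d-1}\lesssim\liminf_{s\to R-}\int P(\zeta)\,\mathcal LU^\sigma(s\zeta)\,dm(\zeta)\lesssim N+C^nE.
$$
Taking $n=\lceil\Lambda N^{1/(d-1)}\rceil$ with a large constant $\Lambda$, we get $E\ge C^{-n}$.
\end{proof}

\section{Proofs of Theorems~\ref{t4}, \ref{t6}, \ref{t7}, and Corollary~\ref{c5}}\label{s6}

In this section $\nu$ is given by Lemma~\ref{target}, $\tau=\sigma-\nu$, and $M=M_N$.

\begin{proof}[Proof of Theorem~\ref{t7}]
Let $\mathcal U$ be the set of finite sums
$$
u(a)=\sum_zc_z\,\delta(z)^{d-1}M(z)^L\,\mathbf e_z\cdot\nabla\Phi(z-a),
$$
where $z\in G$, $M(z)\ge1$, $|\mathbf e_z|=1$, and $\sum|c_z|\le1$. For fixed $N$ the poles $z$ stay away from $\Gamma$, so $\mathcal U$ is precompact. Let us verify \eqref{osc} with $\varepsilon\lesssim1$.

Let $\Lambda$ be a large constant and $r=\rho_{N/\Lambda}$. Until $\Lambda$ is chosen, the implied constants do not depend on it. For $x\in\Gamma$ put $r_j=2^jr(x)$ and
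$$
b_j(x)=\sum_{|z-x|<8r_j}|c_z|M(z)^L.
$$
Let $u_j$ be the part of $u$ with poles outside $B(x,4r_j)$; it vanishes when $4r_j>1$. We have $|u_j-u_{j+1}|\lesssim b_j(x)$ on $B(x,2r_j)$. If $4r_j\le1$, then on $\Omega_{\theta_0}(x,r_j)$ we have, by (P4),
$$
|u_j|\le|u|+|u-u_j|\lesssim2^{jD}H_u(x,r(x))+b_j(x).
$$
By Lemma~\ref{iter}\,(1), for small $\varepsilon_1>0$,
$$
\sup_{B(x,r(x))}|u_0|\le C_{\varepsilon_1}\Bigl(H_u(x,r(x))+\sum_j\varepsilon_1^jb_j(x)\Bigr).
$$
Also, $|u-u_0|\lesssim b_0(x)$ on $\Gamma$, and $\rho_N\lesssim\Lambda^{-1/D}r$. The gradient estimate for $u_0$ and Lemma~\ref{ext} give
\begin{equation}\label{o7}
\Osc_N(u)\lesssim C_{\varepsilon_1}\Bigl(\Lambda^{-1/D}\int|u|\,d\mu+\sum_j\varepsilon_1^j\int b_j\,d\mu\Bigr).
\end{equation}

Suppose that $|z-x|<2^{j+3}r(x)$. Then $M(z)\lesssim2^{jD}\Lambda$. By \eqref{scale}, $x$ lies in the ball $B(z^*,C2^{j(D+1)}r(z^*))$, whose measure is $\lesssim2^{jD(D+1)}\Lambda/N$. Hence
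$$
\int b_j\,d\mu\lesssim2^{jD(L+D+1)}\Lambda^{L+1}/N.
$$
We choose first $\varepsilon_1$, so that the series in \eqref{o7} converges, and then $\Lambda$. This gives \eqref{osc} with $\varepsilon\lesssim1$. Lemma~\ref{quant} yields $\sigma\in\mathcal S_N$ which satisfies \eqref{dens} and
\begin{equation}\label{deep}
|\nabla U^\tau(z)|\lesssim\delta(z)^{1-d}M(z)^{-L}\qquad\text{if }M(z)\ge1.
\end{equation}

Now let $x\in\Gamma$ and $t=C_4\rho_N(x)$. We take $C_4\ge3$ so large that $M\ge1$ on $G_{\theta_0}(x,2^jt)$ for all $j\ge0$. Write $\tau=\tau'+\tau''$, where $\tau'$ is the restriction of $\tau$ to $B(x,4t)$. By \eqref{dens}, \eqref{deep}, and Lemma~\ref{iter}\,(2) with $S\asymp N$,
\begin{equation}\label{near}
(\sigma+\nu)(B(x,4t))\lesssim1,\qquad|\nabla U^{\tau''}|\lesssim t^{1-d}\quad\text{on }B(x,t).
\end{equation}
If $M(z)<1$, then $\delta(z)\le\rho_N(z^*)$, and \eqref{near} with $x=z^*$ gives $|\nabla U^\tau(z)|\lesssim\delta(z)^{1-d}$.
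\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}]
By \eqref{cells}, $N\int\rho_N^q\,d\mu\asymp\sum_i\varrho_i^q$.

(A) For the upper bound, take the $\sigma$ just constructed, with $L>q/\beta$. Fix $i$ and consider the points $z\in G$ with $z^*\in\Gamma_i$.

Those with $M(z)<1$ lie in $B(x_i,3\varrho_i)$. For $a\in\Gamma$ we have $|z-a|^{(1-d)p}\delta(z)^\alpha\le|z-a|^{q-d}$. So, by \eqref{near} with $x=x_i$ and Minkowski's inequality, these points contribute $O(\varrho_i^q)$ to the integral of $|\nabla U^\tau|^p\delta^\alpha$.

Those with $M(z)\ge1$ satisfy $|z-x_i|\asymp\delta(z)\gtrsim\varrho_i$ and $M(z)\gtrsim(\delta(z)/\varrho_i)^\beta$. By \eqref{deep}, they contribute at most
$$
C\int_{|z-x_i|\ge c\varrho_i}|z-x_i|^{q-d}\Bigl(\frac{\varrho_i}{|z-x_i|}\Bigr)^{\beta Lp}dz\lesssim\varrho_i^q.
$$
It remains to sum over $i$.

(B) Let now $\sigma\in\mathcal S_N$ be arbitrary. Put $e_0=d+\alpha+p$, and choose $\kappa\in(0,\beta)$ with $\kappa(e_0+D)<q$. For each $i$, Lemma~\ref{obst} with $x=x_i$ gives an index $j=j(i)$ and a point $z$. Let $B^i=B(z,\theta_jr_j/2)$. Since $|\nabla U^\tau|^p$ is subharmonic,
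$$
\int_{B^i}|\nabla U^\tau|^p\delta^\alpha\,dy\gtrsim\theta_j^{\,e_0}r_j^q\bigl(N\mu(x_i,r_j)\bigr)^p\gtrsim\theta_j^{\,e_0}2^{jq}\varrho_i^q\,N\mu(x_i,r_j).
$$
For $y\in B^i$ we have $M(y)\lesssim N\mu(x_i,r_j)$. Hence
$$
\varrho_i^q\lesssim2^{-jq}\theta_j^{-e_0}\int_{B^i}|\nabla U^\tau|^p\delta^\alpha\,\frac{dy}{M(y)}.
$$
If $y\in B^i$ and $j(i)=j$, then $\Gamma_i\subset B(y^*,C\delta(y)/\theta_j)$. By \eqref{cells} and (P2), for given $y$ and $j$ there are $O(\theta_j^{-D}M(y))$ such indices $i$. Therefore
$$
\sum_i\varrho_i^q\lesssim\sum_{j\ge0}2^{-jq}\theta_j^{-e_0-D}\int_G|\nabla U^\tau|^p\delta^\alpha\,dy.
$$
The series converges by the choice of $\kappa$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c5}]
(A) The sum $\sum_k\diam I_{N,k}$ is at least $\diam\Gamma$. It also lies between the length of the inscribed polygon and the length of $\Gamma$. Since $\max_k\diam I_{N,k}\to0$, it tends to the length of $\Gamma$, finite or not.

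(B) For $a\in\overline\Omega$, the integral of $|z-a|^{-p}\delta(z)^\alpha$ over $G\cap B(a,s)$ is $O(s^q)$. Hence $a\mapsto1/(z-a)$ is a continuous map from $\overline\Omega$ to $L^p(G,\delta^\alpha dz)$. By Runge's theorem, each $\SF_N$ is therefore a compact subset of $\mathcal A$. The constants in Theorem~\ref{t4} do not depend on $v$. Approximating by polynomials, we get for every $f\in\mathcal A$
$$
\liminf_{N\to\infty}\dist(f,\SF_N)^p\asymp\liminf_{N\to\infty}\sum_k(\diam I_{N,k})^q.
$$
If the right-hand side is zero, then $\SF$ is dense. Otherwise a convergent sequence in $\SF$ has a bounded number of poles. Then $\SF$ is closed and $\sigma$-compact, and so it is nowhere dense by Baire's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t6}]
Suppose first that $F$ is holomorphic and zero-free in a neighbourhood of $\overline G$. Take $\sigma$ from the proof of Theorem~\ref{t7}, with $v=-\log|F|$ and $L=1$. Let $P_N$ be the polynomial with zeros at the charges and with $P_N(0)=F(0)$. Then
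$$
\log|P_N/F|=U^\tau(0)-U^\tau\qquad\text{in }G.
$$
By \eqref{deep}, the logarithmic derivative of $P_N/F$ is $O(1/N)$ on compact sets. So $P_N\to F$ locally uniformly.

Let $x$, $t$, and $\tau'$ be as in \eqref{near}. For those $j\ge0$ with $2^jt\le1$, choose $z_j\in G_{\theta_0}(x,2^jt)$. Join each $z_j$ to the next one, and the last one to $0$, by paths as in (P1). If $C_4$ is large, then on the $j$-th path we have $\delta\gtrsim2^jt$, $M\ge1$, and $M\gtrsim2^{j\beta}$. By \eqref{deep},
$$
|U^\tau(z_0)-U^\tau(0)|\lesssim\sum_j2^{-j\beta}\lesssim1.
$$
For $z\in B(x,t)$, \eqref{near} and (P2) give
$$
U^\tau(z_0)-U^\tau(z)\le C+\int\log\frac{|z-a|}{|z_0-a|}\,d\tau'(a)\le C'+\int_{B(x,4t)}\log\frac{5t}{|z-a|}\,d\nu(a)\lesssim1.
$$
Thus $|P_N|\le C(G)|F|$ near $\Gamma$, and hence in $G$.

In the general case, let $G_m$ be the interiors of the level curves of the Green function of $\Omega$, decreasing to $\overline G$. Let $\varphi_m$ map $G_m$ conformally onto $G$, with $\varphi_m(0)=0$ and $\varphi_m'(0)>0$. By Carath\'eodory's kernel theorem, $F\circ\varphi_m\to F$ locally uniformly in $G$. We apply the first part of the proof to $F\circ\varphi_m$, where $m=m(N)$ tends to infinity slowly enough. Finitely many initial $P_N$ can be taken to be small multiples of $(z-a)^N$ with $a\in\Gamma$.
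\end{proof}

\begin{thebibliography}{99}

\bibitem{ABF} E.~Abakumov, A.~Borichev, K.~Fedorovskiy, \emph{Chui's conjecture in Bergman spaces}, Math. Ann. \textbf{379} (2021), 1507--1532.

\bibitem{Be} E.~Bezrukov, \emph{Proof of the generalized Chui conjecture}, arXiv:2609.03134.

\bibitem{BRV} A.~Bondarenko, D.~Radchenko, M.~Viazovska, \emph{Optimal asymptotic bounds for spherical designs}, Ann. of Math. (2) \textbf{178} (2013), 443--452.

\bibitem{Ch67} C.~K.~Chui, \emph{Bounded approximation by polynomials with restricted zeros}, Bull. Amer. Math. Soc. \textbf{73} (1967), 967--972.

\bibitem{Ch69} C.~K.~Chui, \emph{Bounded approximation by polynomials whose zeros lie on a circle}, Trans. Amer. Math. Soc. \textbf{138} (1969), 171--182.

\bibitem{Ch71} C.~K.~Chui, \emph{A lower bound of fields due to unit point masses}, Amer. Math. Monthly \textbf{78} (1971), 779--780.

\bibitem{CS} C.~K.~Chui, X.~C.~Shen, \emph{Order of approximation by electrostatic fields due to electrons}, Constr. Approx. \textbf{1} (1985), 121--135.

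\bibitem{DTV} E.~Doubtsov, A.~Tselishchev, I.~Vasilyev, \emph{Weighted Chui's conjecture}, arXiv:2603.05233.

\bibitem{DVV} E.~Doubtsov, I.~Vasilyev, G.~Voinov, \emph{Sharp weighted $L^1$ bounds for Coulomb fields on the sphere}, arXiv:2609.35123.

\bibitem{Fan} K.~Fan, \emph{A minimax inequality and applications}, Inequalities III, Academic Press, New York, 1972, 103--113.

\bibitem{GP} S.~Gilboa, R.~Peled, \emph{Chebyshev-type quadratures for doubling weights}, Constr. Approx. \textbf{45} (2017), 193--216.

\bibitem{JK} D.~Jerison, C.~Kenig, \emph{Boundary behavior of harmonic functions in non-tangentially accessible domains}, Adv. Math. \textbf{46} (1982), 80--147.

\bibitem{Ka} D.~Kane, \emph{Small designs for path-connected spaces and path-connected homogeneous spaces}, Trans. Amer. Math. Soc. \textbf{367} (2015), 6387--6414.

\bibitem{Kor} J.~Korevaar, \emph{Asymptotically neutral distributions of electrons and polynomial approximation}, Ann. of Math. (2) \textbf{80} (1964), 403--410.

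\bibitem{KG} J.~Korevaar, T.~Geveci, \emph{Fields due to electrons on an analytic curve}, SIAM J. Math. Anal. \textbf{2} (1971), 445--453.

\bibitem{KM} J.~Korevaar, J.~L.~H.~Meyers, \emph{Spherical Faraday cage for the case of equal point charges and Chebyshev-type quadrature on the sphere}, Integral Transforms Spec. Funct. \textbf{1} (1993), 105--117.

\bibitem{ML} G.~R.~Mac Lane, \emph{Polynomials with zeros on a rectifiable Jordan curve}, Duke Math. J. \textbf{16} (1949), 461--477.

\bibitem{Ne} D.~J.~Newman, \emph{A lower bound for an area integral}, Amer. Math. Monthly \textbf{79} (1972), 1015--1016.

\bibitem{Pi} D.~T.~Piele, \emph{Asymptotically neutral families in $E^3$}, SIAM J. Math. Anal. \textbf{4} (1973), 260--268.

\bibitem{RS} Z.~Rubinstein, E.~B.~Saff, \emph{Bounded approximation by polynomials whose zeros lie on a circle}, Proc. Amer. Math. Soc. \textbf{29} (1971), 482--486.

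\bibitem{Th} M.~Thompson, \emph{Approximation of bounded analytic functions on the disc}, Nieuw Arch. Wisk. (3) \textbf{15} (1967), 49--54.

\end{thebibliography}

\end{document}
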